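\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\q}{\mathcal Q}
\newcommand{\f}{\mathcal F}
\newcommand{\dd}{\mathcal D}
\newcommand{\pp}{\mathcal P}
\newcommand{\vv}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{On Full Quantizations of Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine when the prequantization of a compact symplectic manifold
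represents a set of observables irreducibly, assuming only that their
differentials span at one point. For a transitive separating set, the sole
obstruction to a nontrivial integrable full quantization is a coadjoint orbit
factor. On the torus, the prequantization with Chern class $N$ is irreducible
on the $k$th harmonics exactly when $\gcd(N,k)=1$. If integrability is not
demanded, every transitive set on every connected symplectic manifold has a
full quantization.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

A prequantization represents all classical observables, but on a Hilbert space
which is usually too large. The traditional test of size is that some
distinguished observables should act irreducibly. Groenewold and Van Hove
found that this test cannot be passed by the linear observables on $\R^{2n}$.
The same is true of the spin components on $S^2$ \cite{ggh}, and of
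finite-dimensional basic algebras on any compact manifold \cite{ggg}; see also
\cite{gm}.

Gotay \cite{g1} discovered that the torus behaves differently. Let $\q_N$ be
the prequantization of $\R^2/\Z^2$ with Chern class $N\neq0$, and put
\[
\f_k=\{\cos2\pi kx,\ \sin2\pi kx,\ \cos2\pi ky,\ \sin2\pi ky\}.
\]
He proved that $\q_1$ is irreducible on $\f_1$ and that $\q_N$ is reducible on
$\f_N$ for $|N|>1$, and he asked whether $\q_N$ can be a full quantization
when $|N|>1$. Gotay, Grundling and Tuynman \cite[Thm.~9]{ggt} showed that
$\q_1$ is irreducible on every $\f_k$. Chernoff \cite{ch} and Tuynman
\cite{tu} proved irreducibility theorems for the whole Poisson algebra, which
bear on those sets that generate a dense Lie subalgebra. The surveys
\cite{ggt,g2} are organized around the general problem:

\begin{quote}
{\em For which manifolds, and which sets of observables, can the entire
Poisson algebra be quantized with the given set acting irreducibly?}
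\end{quote}

Some definitions are needed to state the answer. Throughout, $(M,\omega)$ is a
connected symplectic manifold of dimension $2n>0$, observables are real, and
Planck's constant is $1$. The sign conventions are $i_{X_f}\omega=-df$ and
$\{f,g\}=X_fg$. Unbounded operators are treated as in \cite{ggt}.

\begin{defn}
A {\sl prequantization} is a linear map $\q$ from $C^\infty(M)$ to symmetric
operators preserving a dense domain $\dd$ in a Hilbert space, such that
\begin{enumerate}
\item[(i)] $\q(\{f,g\})=2\pi i[\q(f),\q(g)]$,
\item[(ii)] $\q(1)=I$,
\item[(iii)] $\q(f)$ is essentially self-adjoint whenever $X_f$ is complete.
\end{enumerate}
It is {\sl trivial} if every $\q(f)$ is a scalar. It is {\sl integrable} if,
for each finite-dimensional Lie algebra of observables with complete flows,
the simply connected group has a unitary representation $\rho$ with
$\rho(\exp tf)=e^{2\pi it\q(f)}$.
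\end{defn}

The letter $\f$ always denotes a set of observables with complete flows, and
$G$ denotes the group which these flows generate. Call $\f$ {\sl complete} if
only constants Poisson commute with it, {\sl transitive} if its differentials
span every cotangent space, and {\sl separating} if it separates points.

\begin{defn}
The {\sl commutant} of $\q(\f)$ consists of the bounded operators commuting
with $e^{2\pi it\q(f)}$ for all $f\in\f$ and $t\in\R$. If it contains only
scalars, $\q$ is a {\sl full quantization} of $(M,\f)$.
\end{defn}

In \cite{g1} the set $\f$ is finite and complete, and completeness is also
described there as spanning almost everywhere. For compact $M$, I compute the
commutant, or show that it is nontrivial, for every Kostant--Souriau
prequantization and every $\f$ which spans at even one point
(Theorem~\ref{go}). A separating set turns out to be irreducibly represented
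exactly when $G$ is weakly mixing. For transitive sets the failure of weak
mixing has a single cause.

\begin{defn}
The set $\f$ {\sl splits} if $M$ is a symplectic product $M_0\times M'$, where
$M_0\subset\fk^*$ is a coadjoint orbit of positive dimension of a compact
semisimple Lie algebra $\fk$, and each $f\in\f$ is the sum of a linear
function on $M_0$ and a function on $M'$. The factor $M'$ may be a point.
\end{defn}

Theorem~\ref{nogo} then gives the following alternative for a transitive
separating set on a compact prequantizable manifold. {\em If $\f$ does not
split, every Kostant--Souriau prequantization is a full quantization. If it
splits, there is no nontrivial integrable full quantization of any kind.} On
the torus, the commutant of $\q_N(\f_k)$ has dimension $\gcd(N,k)^2$
(Corollary~\ref{torus}). So every $\q_N$ is a full quantization of
$(T^2,\f_1)$, which answers Gotay's question. Section~\ref{all} drops both
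compactness and integrality. It shows that every $M$ has a full quantization,
and that two observables always suffice.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Prequantization}\label{pre}

Let $L$ be a prequantum bundle, that is, a Hermitian line bundle with a
unitary connection of curvature $-2\pi i\omega$. The Kostant--Souriau
operators are
\[
\q_L(f)=\frac1{2\pi i}\nabla_{X_f}+f
\]
on $\dd=C_c^\infty(M,L)\subset L^2(M,L)$. If $X_f$ is complete, then
$e^{2\pi it\q_L(f)}$ is parallel transport along its flow $\varphi_t$
multiplied by a phase, and it conjugates $\q_L(g)$ into
$\q_L(g\circ\varphi_t)$. Palais' theorem on integrating Lie algebras of
complete vector fields, applied to the circle bundle, shows that $\q_L$ is
integrable.

Call the functions $f\circ\varphi$, with $f\in\f$ and $\varphi\in G$,
{\sl translates}. Their flows belong to $G$. Let $\fg$ be the closed linear
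span in $C^\infty(M)$ of the translates and the constants. It is closed and
$G$-invariant, hence stable under bracketing with translates, and so it is a
Lie algebra.

If $T$ lies in the commutant, then
\begin{equation}\label{weak}
(T\q_L(f)\eta,\zeta)=(T\eta,\q_L(f)\zeta),\qquad \eta,\zeta\in\dd,
\end{equation}
for every translate $f$. This identity passes to linear combinations, brackets
and limits. Thus the Schwartz kernel $\kappa(x,y)$ of $T$, a distributional
section of $L\boxtimes L^*$, satisfies
\begin{equation}\label{ker}
D_f\kappa:=\nabla_{\hat X_f}\kappa+2\pi i\big(f(x)-f(y)\big)\kappa=0,
\qquad f\in\fg,
\end{equation}
where $\hat X_f=(X_f,X_f)$. The support of $\kappa$ is $G$-invariant.

A bounded operator on the $L^2$ sections of a vector bundle is {\sl local} if
$(T\eta,\zeta)=0$ whenever $\eta$ and $\zeta$ have disjoint supports. Such an
operator commutes with the indicator functions of open sets with null
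boundary. It is therefore multiplication by a bounded measurable endomorphism.

\medskip

{\em From here to the end of \S\ref{sec:nogo}, $M$ is compact and the
differentials of $\fg$ span the cotangent space at some point. The $G$-orbit
of that point is denoted by $U$.} On a surface this excludes only the sets
$\f$ whose elements all Poisson commute.

Given $x\in U$, choose translates $f_1,\dots,f_{2n}$ with independent
differentials at $x$, and let $\Phi_t\in G$ be the composite of their flows
for times $t_1,\dots,t_{2n}$. Then $t\mapsto\Phi_t(x)$ is a diffeomorphism
near $0$. Hence $U$ is open and connected. Moreover, a tensor, subspace or
differential operator at $x$ can be spread smoothly over a neighborhood by
$\Phi_t$. If it is invariant under the stabilizer $G_x$, it extends to a
smooth $G$-invariant object on $U$. I refer to these facts as
{\sl homogeneity}.

The relation
\[
R=\{(x,y)\in U\times U\mid f(x)=f(y)\text{ for all }f\in\fg\}
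\]
is closed and $G$-invariant. If $(x,y)\in R$, the matrix $\{f_i,f_j\}$ has the
same nonsingular value at $x$ and $y$, so the $f_i$ are coordinates at both
points. Near $(x,y)$, the set $R$ contains all $(\Phi_tx,\Phi_ty)$ and is
contained in the graph of the map which matches these coordinates. So it
equals that graph, and the map is symplectic because it preserves the
$\{f_i,f_j\}$. It follows that $\bar U=U/R$ is a symplectic manifold and that
\[
\pi:U\to\bar U
\]
is a symplectic covering, with local sheets $t\mapsto\Phi_ty$. Its degree is
finite because $U$ has finite volume. If $\f$ is separating, $\pi$ is the
identity. The direct image $\pi_*L$ is a Hermitian vector bundle with
connection, and $L^2(U,L)=L^2(\bar U,\pi_*L)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Local Structure}

Everything rests on the presence of a harmonic oscillator at each point. Fix
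$x\in U$, write $V=T_xM$, and let $\fa=\fa_x$ be the Lie algebra of quadratic
Taylor terms at $x$ of those $f\in\fg$ with $df(x)=0$. It acts on $V$ as a
subalgebra of $\mathrm{sp}(V)$.

\begin{lem}\label{def}
The algebra $\fa$ contains a positive definite form.
\end{lem}

For finite transitive $\f$ this is elementary. Regard $\f$ as an immersion $F$
into Euclidean space, let $|F|$ be largest at $x$, and take
$-\langle F(x),F\rangle$. The general proof borrows from Carath\'eodory's
metric and from Garnett's Liouville theorem for foliations \cite{ga}.

\begin{proof}
Suppose not. Separating $\fa$ from the open cone of positive definite forms
gives a nonzero positive semidefinite $A\in S^2V$ which annihilates $\fa$.
Since the differentials of $\fg$ span, there is a unique functional
\[
\Lambda_xf=A^{ij}\partial_i\partial_jf(x)+b^i\partial_if(x)
\]
with symbol $A$ which vanishes on $\fg$. Choose $A$ of maximal rank. Its range
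then contains the range of every other choice, so it is $G_x$-invariant and
defines a $G$-invariant subbundle $B\subset TU$. I claim that
\[
\|v\|=\sup\{|df(v)|\ :\ f\in\fg,\ \sup|f|\le1\}
\]
is finite for $v\in B$.

Spreading $\Lambda_x$ gives an operator $\sum_{j\ge1}Y_j^2+Y_0$ near $x$ which
kills $\fg$, where the $Y_j$ with $j\geq1$ form a frame of $B$. On some open
set the Lie algebra generated by all the $Y_j$ has constant rank; let $\Sigma$
be a leaf of the resulting foliation. H\"ormander's theorem \cite{ho} says
that such an operator is hypoelliptic when the $Y_j$ and their iterated
brackets span the tangent spaces, as they do on $\Sigma$. By the closed graph
theorem, the Banach space of bounded continuous solutions on $\Sigma$ embeds
continuously in $C^\infty(\Sigma)$. This proves the claim at points of
$\Sigma$, and invariance proves it everywhere.

So $G_x$ preserves a norm on $B_x$. After averaging over the compact closure
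of its image in $\mathrm{GL}(B_x)$, we may assume that $A$ is $G_x$-invariant.
Then $\Lambda_x$ extends to a $G$-invariant operator
\[
\Lambda u=\dv(A\,du)+Yu
\]
on $U$ which kills $\fg$. Here $Y$ is an invariant vector field, and the
divergence refers to Liouville measure.

Call a vector field on $U$ {\sl tame} if it has the form $W+cY$, where $W$ is
a section of $B$ and both $\|W\|$ and the function $c$ are bounded. Given the
bounds, integral curves starting at $x$ stay in a fixed compact neighborhood
for a fixed time. By invariance of the bounds, the same time works from every
point of $U$. Hence tame fields are complete. A complete field of nonnegative
divergence on a manifold of finite volume has divergence zero. Since $\dv Y$
is constant, applying this to $Y$ or $-Y$ gives $\dv Y=0$.

Now for $f\in\fg$ the field $A\,d(f^2)+f^2Y$ is tame, by the definition of the
norm and the invariance of $A$. Its divergence is
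$\Lambda(f^2)=2A(df,df)\ge0$. Thus $A(df,df)=0$ for all $f\in\fg$, and so
$A=0$, a contradiction.
\end{proof}

Let $\pp^k(W)$ be the space of homogeneous polynomials of degree $k$ on $W$.
For a subspace $\fh\subset\fg$ and $k\ge1$, let $\gr_k\fh\subset\pp^k(V)$
consist of the $k$th Taylor terms at $x$ of those $f\in\fh$ whose terms of
degrees $1,\dots,k-1$ vanish. Then $\gr_1\fg=V^*$ and $\gr_2\fg=\fa$, and
$\{\gr_k\fg,\gr_l\fg\}\subset\gr_{k+l-2}\fg$ for $k+l\geq3$. In particular,
differentiation maps $\gr_{k+1}\fg$ to $\gr_k\fg$.

\begin{lem}\label{alg}
There is a symplectic orthogonal decomposition
$V=V_0\oplus V_1\oplus\dots\oplus V_r$, and a subalgebra
$\fa_0\subset\pp^2(V_0)$, such that
\[
\fa=\fa_0\oplus\bigoplus_{i\ge1}\pp^2(V_i),\qquad
\gr_k\fg=\bigoplus_{i\ge1}\pp^k(V_i)\quad(k\ge3).
\]
\end{lem}

The irreducible case belongs to Cartan's classification, and the argument for
it below follows the lines of \cite{kn,gqs}.

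\begin{proof}
Let $h\in\fa$ be definite. It vanishes on any invariant isotropic subspace,
since $2h(w)=\pm\omega(X_h(w),w)$. So all $\fa$-invariant subspaces are
symplectic, and $V$ is an orthogonal sum of irreducible ones. Elements of
$\fa$ have no terms mixing two summands. By differentiation, neither do
elements of $\gr_k\fg$ for $k\geq3$.

Let $W$ be a summand on which some element of some $\gr_k\fg$, $k\ge3$, has a
nonzero component. Differentiating, we may take $k=3$. Let $\fb$ be the
projection of $\fa$ to $\pp^2(W)$. I claim that $\fb=\pp^2(W)$.

Put $\fb_1=W^*$. For $k\geq2$, let $\fb_k$ consist of the elements of
$\pp^k(W)$ whose derivatives of order $k-2$ all lie in $\fb$. Then
$\fb_3\ne0$, and $\bigoplus\fb_k$ is a graded Lie algebra modulo constants.
Suppose it is finite-dimensional. A nonzero graded ideal meets $\fb_1$, and so
contains it by irreducibility. It then contains $\{\fb_1,\fb_3\}\neq0$ as
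well, so it is not abelian. The derived series of the radical is graded, and
hence the algebra is semisimple. The grading derivation is therefore inner, so
an element of $\fb$ acts on $W^*$ as $-1$. This is impossible, because $\fb$
acts with trace zero.

Thus $\bigoplus\fb_k$ is infinite-dimensional. Now $\fb_k$ is dual to the part
of degree $k$ of the quotient of the symmetric algebra $S(W)$ by the quadrics
$\fb^\perp$. By the Nullstellensatz these quadrics have a nonzero common
complex zero. In other words,
\[
\Xi=\{\xi\in W_\C^*\mid\xi^2\in\fb_\C\}\neq\{0\}.
\]
This set is invariant under $\exp\fb$ and under conjugation, so it spans
$W_\C^*$.

Choose a maximal subspace $E\subset W_\C^*$ with $S^2E\subset\fb_\C$; it is
nonzero. If $\eta\in\Xi$ is not orthogonal to $E$, the identity
$\{\xi^2,\eta^2\}=4\{\xi,\eta\}\xi\eta$ gives $\eta E\subset\fb_\C$, and then
$\eta\in E$ by maximality. Therefore $\Xi\subset E\cup E^\perp$ and
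$W_\C^*=E\oplus E^\perp$. Every subspace contained in $\Xi$ lies in $E$ or in
$E^\perp$. By continuity $E$ is $\fb$-invariant, and either $\bar E=E$ or
$\bar E\subset E^\perp$. In the second case irreducibility gives
$W_\C^*=E\oplus\bar E$. Then $h$ is the real part of a complex quadratic form
for a complex structure on $W$, which contradicts definiteness. So $\bar E=E$,
whence $E=W_\C^*$. This proves the claim.

The derivatives along $W$ of elements of $\gr_3\fg$ show that
$\fa\cap\pp^2(W)\ne0$. This is an ideal in the simple algebra
$\fb=\mathrm{sp}(W)$, so $\pp^2(W)\subset\fa$. Each $\pp^k(W)$ is an
irreducible $\mathrm{sp}(W)$-module. Acting on $\gr_3\fg$ therefore gives
$\pp^3(W)\subset\gr_3\fg$, and taking brackets gives
$\pp^k(W)\subset\gr_k\fg$ for all $k$. Let $V_1,\dots,V_r$ be the summands $W$
of this kind, and let $V_0$ be the sum of the others.
\end{proof}

\begin{lem}\label{shift}
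Let $\fh\subset\fg$ be a subspace of finite codimension, and let $f\in\fg$
satisfy $\{f,\fh\}\subset\fh$. If $i\ge1$ and $df(x)$ is nonzero on $V_i$,
then $\pp^k(V_i)\subset\gr_k\fh$ for all $k\ge1$.
\end{lem}

\begin{proof}
The sum of the dimensions of the spaces $\gr_k\fg/\gr_k\fh$ is at most the
codimension of $\fh$. So the assertion holds for large $k$. Bracketing with
$f$ differentiates leading terms along $X_f(x)$, and this maps
$\pp^{k+1}(V_i)$ onto $\pp^k(V_i)$.
\end{proof}

The space $V_0$ consists of the directions along which all elements of
$\gr_3\fg$ are constant. It therefore defines a $G$-invariant subbundle
$\vv_0\subset TU$, with symplectic complement $\vv'$. Let $X_f^0$ be the
component of $X_f$ in $\vv_0$.

\begin{lem}\label{fin}
The set $\fk=\{X_f^0\mid f\in\fg\}$ is a finite-dimensional $G$-invariant Lie
algebra of symplectic vector fields on $U$, and it spans $\vv_0$. For each
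$x\in U$, it contains a field which vanishes at $x$ and whose linearization on
$V_0$ has a definite Hamiltonian.
\end{lem}

\begin{proof}
Write $V'=V_1\oplus\dots\oplus V_r$. The obstructions to the integrability of
$\vv_0$ and $\vv'$ are $G$-invariant tensors. At $x$ they are thus
$\fa$-equivariant maps $\Lambda^2V_0\to V'$ and $\Lambda^2V'\to V_0$. The
image of the first is killed by $\bigoplus_{i\geq1}\mathrm{sp}(V_i)$. The
image of the second is killed by $\fa_0$, which contains a form definite on
$V_0$. So both vanish.

Locally, then, $U$ is a symplectic product. Since $X_f$ preserves both
foliations, each $f\in\fg$ is locally a sum $f_0+f'$ of functions on the
factors, and $X_f^0=X_{f_0}$. With Lemma~\ref{def}, this proves everything but
finite dimensionality.

Let $\fh$ be the space of $g\in\fg$ for which $X_g^0$ has zero $2$-jet at $x$.
It is stable under bracketing with any $f\in\fg$ such that $X^0_f(x)=0$. So
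Lemma~\ref{shift} gives $\pp^k(V_i)\subset\gr_k\fh$ for all $i,k\ge1$. Suppose
that $X_f^0$ has zero $1$-jet at $x$. Subtracting elements of $\fh$ removes
first the linear and then the quadratic term of $f$, without changing the
$2$-jet of $X^0_f$. The cubic term then lies in $\gr_3\fg$, so it does not
involve $V_0$. Hence the $2$-jet of $X_f^0$ is zero.

Thus the $2$-jet of an element of $\fk$ is a linear function of its $1$-jet.
By homogeneity this function depends smoothly on the point. So the $1$-jet
obeys a linear homogeneous differential equation along every curve, and an
element of $\fk$ is determined by its $1$-jet at one point.
\end{proof}

The last lemma concerns two points $x,y\in U$. Let $\fs$ be the subalgebra of
those $f\in\fg$ which are critical at both. Let $\fn\subset\fs$ be the ideal
on which both Hessians vanish.

\begin{lem}\label{two}
Suppose that $V_0=0$ and $(x,y)\notin R$. Then some $h\in\fs$ has
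nondegenerate Hessians at both points, and some $g\in\fn$ has $g(x)\ne g(y)$.
\end{lem}

\begin{proof}
Let $f\in\fg$ be critical at $x$, and let $\fh$ consist of the elements of
$\fg$ with no linear or quadratic term at $x$. Then $\{f,\fh\}\subset\fh$.
Since $V_0=0$, Lemma~\ref{shift} applied at $y$ provides $u\in\fh$ with
$du(y)=df(y)$. Now $f-u\in\fs$ has the same Hessian at $x$ as $f$. So
$\fs\to\fa_x$ is onto, and by symmetry so is $\fs\to\fa_y$. A generic element
of the finite-dimensional space $\fs/\fn$ thus supplies $h$.

The $\fs$-modules $\fs/\fn$ and $\fg/\fs$ embed in $\fa_x\oplus\fa_y$ and
$T_x^*M\oplus T_y^*M$ respectively. By Lemma~\ref{alg} and the surjectivity
just proved, these have no trivial composition factors. Hence $\fg/\fn$
carries no nonzero $\fs$-invariant linear functional. But
$f\mapsto f(x)-f(y)$ is nonzero on $\fg$ and vanishes on $\{\fs,\fg\}$. So it
cannot vanish on $\fn$.
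\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Go Theorem}

Recall that $G$ is {\sl weakly mixing} if every finite-dimensional
$G$-invariant subspace of $L^2(M)$ consists of constants.

\begin{thm}[Go Theorem]\label{go}
Let $M$ be compact, with prequantum bundle $L$. Suppose that the differentials
of $\f$, or merely those of $\fg$, span at some point.
\begin{enumerate}
\item[(a)] If $G$ is not weakly mixing, then $\q_L(\f)$ is reducible.
\item[(b)] If $G$ is weakly mixing, the commutant of $\q_L(\f)$ is the algebra
of parallel endomorphisms of $\pi_*L$.
\end{enumerate}
Thus $\q_L$ is a full quantization of $(M,\f)$ if and only if $G$ is weakly
mixing and $\pi_*L$ has irreducible holonomy. The second condition is
automatic when $\f$ is separating.
\end{thm}

\begin{proof}
(a) If $U$ does not have full measure, its indicator function is a nonscalar
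element of the commutant. Otherwise, let $u_1,\dots,u_m$ be an orthonormal
basis of a real invariant subspace containing a nonconstant function. For a
translate $f$, each distribution $X_fu_j$ is a linear combination of the
$u_l$. So the $u_j$ are smooth on $U$. The quadratic form
$\sum_j\|\nabla_{X_{u_j}}\eta\|^2$ on $C_c^\infty(U,L)$ is closable and
unbounded. It is invariant under the lifted flows, since $G$ acts on the $u_j$
by orthogonal matrices. The spectral projections of the associated
self-adjoint operator lie in the commutant, and they are not all scalar.

\smallskip

(b) Weak mixing implies that $U$ has full measure. It also implies that
$V_0=0$, by the following argument of Furstenberg's \cite{fu}. The functions
$\omega(X,Y)$ with $X,Y\in\fk$ span a finite-dimensional invariant space $E$.
The Hamiltonian vector field of $\omega(X,Y)$ is $[X,Y]$. If $V_0\ne0$, then
$\fk$ is not abelian by Lemma~\ref{fin}, so $E$ contains nonconstant
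functions. The orbit of any $u\in E$ is bounded in $E$. Otherwise a sequence
$|u\circ\varphi_j|$ would tend to infinity on a nonempty open set, although
all its terms have the same distribution on a space of finite measure.
Evaluating the orbit at one point shows that $u$ is bounded. Thus
$E\subset L^2(M)$, contrary to weak mixing.

{\em The rest of the proof uses only that $U$ has full measure and that
$V_0=0$.} Let $T$ belong to the commutant, with kernel $\kappa$. Let $S$ be
the part of the support of $\kappa$ in $(U\times U)\setminus R$. I show that
$S$ is empty, using Bruhat's method of transverse symbols.

Suppose not, and choose $p=(x,y)\in S$ at which the dimension $k$ of
$\{\hat X_f(p)\mid f\in\fg\}$ is largest. Choose translates $f_1,\dots,f_k$
whose fields form a basis of this space, and a complementary submanifold
$\Sigma$ through $p$. Composing the flows of the $\hat X_{f_j}$ gives
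coordinates $(t,\sigma)\in\R^k\times\Sigma$ near $p$, with $\sigma=0$ at $p$.

Take $h$ as in Lemma~\ref{two}. The linearization of $\hat X_h$ at $p$ is
invertible and preserves the span of the $\hat X_{f_j}(p)$. So it is
invertible on the quotient by this span. Along $\Sigma$ write
\[
\hat X_h=\sum a_j\hat X_{f_j}+Y,
\]
with $Y$ tangent to $\Sigma$. Then $p$ is a nondegenerate, hence isolated,
zero of $Y$. At nearby points of $\Sigma\setminus\{p\}$ the fields $\hat X_f$
span more than $k$ dimensions, so these points are not in $S$. By invariance,
$S$ coincides near $p$ with $O=\{\sigma=0\}$. The tangent spaces of $O$ are
spanned by fields of translates, and the fields of $\fg$ have rank $k$ along
$O$. Hence every $\hat X_f$, $f\in\fg$, is tangent to $O$.

Near $p$, in a smooth trivialization, we can write
\[
\kappa=\sum_{|\alpha|\le m}\kappa_\alpha(t)\,\partial^\alpha\delta(\sigma),
\]
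where the germ at $0$ of the vector of distributions
$\tau=(\kappa_\alpha)_{|\alpha|=m}$ is nonzero. The terms of transverse order
$m$ in \eqref{ker} give
\[
\hat X_f\tau+C_f\tau=0\qquad\text{on }O,
\]
with smooth matrices $C_f$. The difference between $C_f(p)$ and the scalar
$2\pi i(f(x)-f(y))$ depends linearly on the $1$-jet of $\hat X_f$ at $p$. The
equations for $f_1,\dots,f_k$ show that $\tau$ is smooth, and that it vanishes
near $0$ if $\tau(0)=0$. For the function $g$ of Lemma~\ref{two}, the equation
at $p$ reads $(g(x)-g(y))\tau(0)=0$. This is a contradiction, so $S$ is empty.

It follows that $T$ is a local operator on $L^2(\bar U,\pi_*L)$. It is
therefore multiplication by a bounded measurable endomorphism $a$. The
elements of $\fg$ descend to $\bar U$, and \eqref{weak} becomes
$\nabla_{X_f}a=0$. Since the $X_f$ span, $a$ is parallel. Conversely, a
parallel endomorphism is bounded and commutes with parallel transport and with
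scalar phases. So it belongs to the commutant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Obstruction}\label{sec:nogo}

For transitive sets the dynamical condition can be replaced by a geometric
one. When it fails, no other integrable prequantization can take the place of
$\q_L$.

\begin{thm}\label{nogo}
Let $M$ be compact and $\f$ transitive.
\begin{enumerate}
\item[(a)] If $\f$ does not split, then for every prequantum bundle $L$ the
commutant of $\q_L(\f)$ is the algebra of parallel endomorphisms of $\pi_*L$.
If $\f$ is also separating, every $\q_L$ is a full quantization of $(M,\f)$.
\item[(b)] If $\f$ splits, every integrable full quantization of $(M,\f)$ is
trivial.
\end{enumerate}
\end{thm}

When $M'$ is a point, (b) is the obstruction found in \cite{ggh,ggg}.

\begin{proof}
(a) Here $U=M$. By the proof of Theorem~\ref{go}, it suffices to show that
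$\f$ splits if $V_0\ne0$.

Let $\fj$ be an abelian ideal in the algebra $\fk$ of Lemma~\ref{fin}. For
$X,Y\in[\fk,\fj]$ the function $\omega(X,Y)$ is constant. It is in fact zero,
because $X$ is Hamiltonian and so vanishes somewhere. The values of
$[\fk,\fj]$ at any point thus form an isotropic subspace of $V_0$. It is
invariant under a linear field with definite Hamiltonian, so it is zero. Hence
$\fj$ is central. Its values are then killed by the same invertible linear
field, and $\fj=0$.

So $\fk$ is semisimple. Its elements are Hamiltonian, and I identify them with
their Hamiltonians of mean zero. The $L^2$ inner product is invariant, so the
simply connected group $K$ of $\fk$ is compact. It acts on $M$, with orbits
tangent to $\vv_0$ and momentum map $J:M\to\fk^*$. Since $\ker dJ=\vv'$, the
image of $dJ$ is tangent to the coadjoint orbits. The invariant polynomials,
which separate these orbits, are therefore constant on $J(M)$. Thus $J(M)$ is
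a single orbit $M_0$.

Every $K$-orbit in $M$ covers $M_0$, and $M_0$ is simply connected. So with
$\mu\in M_0$ and $M'=J^{-1}(\mu)$, the map $(k\mu,m)\mapsto km$ is a
diffeomorphism $M_0\times M'\to M$. It is symplectic, because $K$ preserves
$\omega$ and $\vv_0$ is orthogonal to $\vv'$. Subtracting from $f\in\f$ the
Hamiltonian of $X_f^0$ leaves a function which is constant along $\vv_0$.
Hence $\f$ splits.

\smallskip

(b) Identify $\fk$ with the linear functions on $M_0$, discarding any simple
factors that act trivially. Let $\q$ be an integrable full quantization, and
let $\rho$ be the resulting representation of $K$. Write $f\in\f$ as $a+f'$,
with $a\in\fk$ and $f'\in C^\infty(M')$. Integrability on $\fk+\R f'$ shows
that $e^{2\pi it\q(f)}$ is the product of $\rho(\exp ta)$ and an operator
commuting with $\rho(K)$. So the isotypic projections of $\rho$ lie in the
commutant. Hence $\rho$ is a multiple of one finite-dimensional irreducible
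representation $\lambda$.

Any two vectors of $\dd$ now lie in a finite-dimensional $\fk$-submodule of
$\dd$. Compressing $\q(g)$ to that submodule gives an equivariant map from
$C^\infty(M_0,\C)$ to a sum of copies of $\lambda\otimes\lambda^*$. But
infinitely many inequivalent irreducible $K$-modules occur in
$C^\infty(M_0,\C)$. So $\q$ kills a nontrivial one and, the operators being
symmetric, it kills the real and imaginary parts of its elements. Since $K$ is
transitive on $M_0$, the Lie ideal $\ker\q$ has no common critical point.

It remains to apply a standard argument. Near any point, an element of
$\ker\q$ is the coordinate $q_1$ of a Darboux box. So $\ker\q$ contains the
$p_1$-derivative of every function supported in the box. These derivatives
have arbitrary germs at the center. Hence $\ker\q$ contains functions which
agree with each of the coordinates on a smaller box. Bracketing again, it
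contains all first derivatives of functions supported in the smaller box, and
hence all functions of mean zero supported there. As $M$ is compact and
connected, every function of mean zero is a finite sum of such functions.
Thus $\q$ is trivial.
\end{proof}

On the torus the holonomy condition can be made explicit. If $\f$ is
transitive, then $\bar U$ is a closed oriented surface covered by $T^2$, and
so is a torus. Thus $\pi$ is the quotient by a finite abelian group $\Gamma$.

\begin{cor}\label{torus}
Let $L$ be any prequantum bundle over $(T^2,N\,dx\wedge dy)$, and let $\f$ be
transitive. The commutant of $\q_L(\f)$ has dimension
$\#\{\gamma\in\Gamma\mid\gamma^N=1\}$. So $\q_L$ is a full quantization if and
only if $N$ is prime to $|\Gamma|$. For $\f=\f_k$ the dimension is
$\gcd(N,k)^2$.
\end{cor}

\begin{proof}
The torus has no coadjoint orbit factor, so Theorem~\ref{nogo}(a) applies.
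Parallel endomorphisms of $\pi_*L$ are parallel sections of $L\boxtimes L^*$
over $R$, which is the disjoint union of the graphs of the $\gamma\in\Gamma$.
Each $\gamma$ contributes one dimension if the flat bundle
$L\otimes\gamma^*L^{-1}$ has trivial holonomy, and none otherwise.

By Moser's theorem on $\bar U$, we can choose coordinates on $\R^2/\Z^2$ in
which $\omega=N\,dx\wedge dy$ and $\Gamma$ acts by translations. For
translation by $(a,b)$, the holonomies around the two basic loops are
$e^{\pm2\pi iNa}$ and $e^{\pm2\pi iNb}$, as given by the areas swept out. They
are trivial exactly when $\gamma^N=1$. For $\f_k$ one has
$\Gamma=(\frac1k\Z/\Z)^2$.
\end{proof}

For surfaces, the existence question needs neither separation nor integrality.

\begin{cor}\label{surf}
A transitive set $\f$ on a closed surface of any area has a nontrivial
integrable full quantization if and only if it does not split. Thus the only
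exceptions are the sets which, up to a symplectomorphism, lie in the span of
the constants and the three spin components on $S^2$.
\end{cor}

\begin{proof}
By Theorem~\ref{nogo}(b) we may suppose that $\f$ does not split. Write
$\omega=c\,\omega_1$, where $\omega_1$ has area $1$, and let $L$ be a
prequantum bundle for $\omega_1$. Then $\pi_*L$ has degree $1$, and its
curvature is scalar. If its rank is $d$, a parallel subbundle of rank $j$ has
degree $j/d$, so $j=0$ or $d$. Thus $\q_L(\f)$ is irreducible. With $\bar f$
the mean of $f$, the map $f\mapsto c^{-1}\q_L(f-\bar f)+\bar fI$ is the
required quantization for $\omega$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Arbitrary Symplectic Manifolds}\label{all}

Now let $M$ be any connected symplectic manifold. The definitions in
\cite{g1} do not mention integrability. If they are read literally, with
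condition (iii) governing self-adjointness, the obstruction disappears. The
construction is modeled on Nelson's example \cite{ne} and on Reeh's
Aharonov--Bohm representation of the commutation relations \cite{re}.

\begin{thm}\label{univ}
Every connected symplectic manifold has a faithful prequantization $\q_*$
which is a full quantization of $(M,\f)$ for every transitive $\f$.
\end{thm}

\begin{proof}
Let $Z_0$ be the $(2n-2)$-skeleton of a smooth triangulation. Its complement
has the homotopy type of a graph, so $\omega$ is exact there and has a
prequantum bundle $L_0$.

Fix $z\notin Z_0$. In a chart about $z$ which misses $Z_0$, choose disjoint
closed balls not containing $z$ and accumulating only at $z$, with radii
satisfying $\sum r_j^{2n-2}=\infty$. This is possible because each dyadic
shell holds on the order of $r^{-2n}$ disjoint balls of small radius $r$. In
the $j$th ball take an equatorial $(2n-1)$-disc, with boundary $Z_j$. Put
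\[
Z=Z_0\cup\{z\}\cup\bigcup_{j\ge1}Z_j.
\]
This set is closed. Its $(2n-2)$-dimensional Hausdorff measure is locally
finite away from $z$, while that of $\bigcup_{j\geq1}Z_j$ is infinite in every
neighborhood of $z$. Cut $L_0$ along the discs and reglue it with the sign
$-1$. This gives a prequantum bundle $L$ over $M\setminus Z$. Let $\q_*(f)$ be
$\q_L(f)$ on $\dd=C_c^\infty(M\setminus Z,L)$. It is faithful and satisfies
(i) and (ii).

To prove (iii), let $f$ have a complete flow $\varphi_t$. Since $Z$ is a
countable union of submanifolds of codimension at least two, almost every
trajectory misses $Z$. So the flow lifts to a unitary group $W_t$, whose
generator extends $2\pi i\q_*(f)$. The set $\bigcup_{|t|\le1}\varphi_t(Z)$ is
closed and null. For the dense set of $\eta\in\dd$ supported outside it,
$W_t\eta\in\dd$ when $|t|\le1$. If $\q_*(f)^*\psi=\pm i\psi$, differentiation
gives $(W_t\eta,\psi)=e^{\pm2\pi t}(\eta,\psi)$ for these $t$. Hence
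$|(\eta,\psi)|\le e^{-2\pi}\|\eta\|\|\psi\|$, which forces $\psi=0$. So (iii)
holds, and $e^{2\pi it\q_*(f)}=W_t$.

Let $T$ lie in the commutant of $\q_*(\f)$. Let $S$ be the set of
$(x,y)\in M\times M$ such that $1_AT1_B\ne0$ for all neighborhoods $A$ of $x$
and $B$ of $y$. It is $G$-invariant. On $(M\setminus Z)^2$ the kernel $\kappa$
satisfies \eqref{ker} for $f\in\f$.

I claim that $S$ contains no point $(x,y)$ with $x\in Z_j$, $j\ge1$, and
$y\notin Z$. Choose $f,g\in\f$ whose fields span the normal space to $Z_j$ at
$x$. Take coordinates $(s,t,w)$ on a box centered at $(x,y)$ in which
\[
Z_j\times M=\{s=t=0\},\qquad \hat X_f=\partial_s,\qquad \hat X_gt\ne0.
\]
Trivialize $L_0\boxtimes L_0^*$ so that $D_f=\partial_s$. Then $\kappa$ is a
two-valued distribution which changes sign around $\{s=t=0\}$ and is locally
independent of $s$. Its branches on $\pm s>0$ are thus distributions
$\kappa_\pm(t,w)$. They can be chosen so that $\kappa_+=\kappa_-$ for $t>0$
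and $\kappa_+=-\kappa_-$ for $t<0$.

Freezing $s$ in the equation $D_g\kappa=0$ shows that each $\kappa_\pm$ solves
a linear transport equation along a smooth real vector field transverse to the
level sets of $t$. So each is continuous in $t$, with values in distributions
in $w$, and is determined near the origin by its value at $t=0$. The two
relations force these values to vanish. Hence $\kappa=0$ near $(x,y)$, which
proves the claim.

Suppose now that $S$ contains a point off the diagonal. Since $G$ is
transitive, $S$ contains some $(z,y)$ with $y\ne z$. Compose the flows of
finitely many elements of $\f$ which span at both points, and restrict the
times to a generic $2n$-dimensional subspace. This gives $\Phi_t\in G$ such
that $\Phi_tz\mapsto\Phi_ty$ is a diffeomorphism from a neighborhood of $z$ to
one of $y$. Its graph lies in $S$. By the claim, it maps $Z_j$ into $Z$ for
all large $j$. This contradicts the finiteness of the Hausdorff measure of $Z$
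near $y$.

So $T$ is local, and hence is multiplication by a $G$-invariant function. That
function is constant because $\f$ is transitive.
\end{proof}

A single observable is never a complete set. The next result shows that two
suffice, and that integrability can be retained whenever $M$ is prequantizable
or compact. For compact $M$, I use the integrable prequantization
\[
\q_0(f)=\frac1{2\pi i}X_f+\bar f
\]
on the smooth complex functions of mean zero, where $\bar f$ is the mean of
$f$. Representations of this kind go back to Avez and Chernoff; see \cite{ch}.
The genericity argument is a two-point version of Lobry's \cite{lo}.

\begin{thm}\label{pair}
Every connected symplectic manifold carries a complete set $\f=\{f,g\}$ for
which each of the following is a full quantization: $\q_*$; every $\q_L$, if
$M$ is prequantizable; and $\q_0$, if $M$ is compact. This set can be enlarged
to a finite transitive separating one.
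\end{thm}

\begin{proof}
Fix a complete Riemannian metric. The functions with $|X_f|<1$ form a nonempty
open set $\mathcal N$ in the Whitney topology, and their flows are complete.
Choose a Morse function $f\in\mathcal N$. The complement $M^\circ$ of its
critical set is connected and has full measure.

Let $m=8n+2$, and for a function $g$ put $u_k=X_f^{2k}g$, $0\le k<m$. At
distinct points $x,y\in M^\circ$, the $1$-jets of the $u_k$ form a
$(4n+2)\times m$ matrix. In coordinates with $X_f=\partial_1$, its entries are
distinct partial derivatives of $g$ at $x$ and $y$. So the pairs of
$(2m-1)$-jets for which the rank is less than $4n+2$ form a finite union of
submanifolds, of codimension at least $m-4n-1>4n$. By the multijet
transversality theorem \cite[Thm.~II.4.13]{gg}, the functions whose jets at
pairs of distinct points are transverse to these submanifolds form a residual,
hence dense, set. Choose such a $g\in\mathcal N$. The matrix then has full
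rank at every pair.

In particular the $du_k$ span on $M^\circ$. The $u_k$ lie in the Lie algebra
generated by $f$ and $g$. So $\f$ is complete, and bounded $G$-invariant
functions are constant almost everywhere.

Near each pair $(x,y)$, full rank also provides smooth functions $a_k$ with
$\sum a_kD_{u_k}=1$. Thus for $\q_L$ and $\q_*$, the kernel of any $T$ in the
commutant vanishes off the diagonal over $M^\circ$, respectively
$M^\circ\setminus Z$. So $T$ is multiplication by an invariant function, and
is a scalar.

For $\q_0$, extend $T$ by zero on the constants. Its kernel is killed by the
$\hat X_{u_k}$, so it equals a constant $c$ on the connected set of pairs of
distinct points of $M^\circ$. Then $\psi\mapsto T\psi-c\int\psi$ is local and
commutes with $G$, so it is a scalar. On functions of mean zero it equals $T$.

Finally, one-to-one immersions into $\R^{4n+1}$ are dense in the Whitney
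topology \cite[\S II.5]{gg}. Adjoin the components of one such immersion,
chosen in $\mathcal N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Discussion}

Gotay asked how far the fullness of $\q_N$ is tied to the irreducibility of
the Heisenberg representation on its Hilbert space. By Corollary~\ref{torus},
the latter is not needed: that representation is reducible for $|N|>1$, and
yet $\q_N(\f_1)$ is irreducible. The reducibility of $\q_N(\f_N)$ comes
entirely from the failure of $\f_N$ to separate points. What distinguishes
$|N|=1$ is that {\em every} transitive set is then irreducibly represented.

Nor need $\f$ generate a dense Lie algebra. On $S^2$, adjoin $S_3^3$ to the
spin components $S_1,S_2,S_3$. The resulting set does not split, so every
$\q_L$ is a full quantization of it. But it generates only functions which are
odd under the antipodal map.

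Theorem~\ref{univ} applies even to the linear observables on $\R^{2n}$ and to
the spin components on $S^2$. This does not conflict with the classical no-go
theorems, in which those observables generate a group representation. It does
show that integrability cannot be omitted from Theorem~\ref{nogo}(b).
Compactness cannot be omitted from Theorem~\ref{nogo}(a) either, since Van
Hove's prequantization of $\R^2$ is reducible on the linear observables. None
of these results bears on physical acceptability; Velhinho's objection
\cite{ve} that bounded observables acquire unbounded spectra applies to every
$\q_L$.

Two existence questions remain open here. I do not know whether a manifold
which is neither compact nor prequantizable always has an {\em integrable}
full quantization. And on a compact manifold of dimension greater than two, I
have not decided whether a prescribed transitive set which does not split has
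a nontrivial integrable full quantization when no $\q_L$ provides one. By
Theorem~\ref{nogo}, that situation arises only if $\omega$ is not integral or
the set is not separating.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{GGG}

\bibitem[Ch]{ch} P.~R. Chernoff, Irreducible representations of
infinite-dimensional transformation groups and Lie algebras I,
{\em J. Funct. Anal.} {\bf 130} (1995), 255--282.

\bibitem[Fu]{fu} H. Furstenberg, A note on Borel's density theorem,
{\em Proc. Amer. Math. Soc.} {\bf 55} (1976), 209--212.

\bibitem[Ga]{ga} L. Garnett, Foliations, the ergodic theorem and Brownian
motion, {\em J. Funct. Anal.} {\bf 51} (1983), 285--311.

\bibitem[GM]{gm} V.~L. Ginzburg and R. Montgomery, Geometric quantization and
no go theorems, arXiv:dg-ga/9703010.

\bibitem[GG]{gg} M. Golubitsky and V. Guillemin, {\em Stable Mappings and
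Their Singularities}, Springer, 1973.

\bibitem[G1]{g1} M.~J. Gotay, On a full quantization of the torus, in
{\em Quantization, Coherent States and Complex Structures}, Plenum, 1995,
55--62; arXiv:dg-ga/9507005.

\bibitem[G2]{g2} M.~J. Gotay, Obstructions to quantization,
arXiv:math-ph/9809011.

\bibitem[GGG]{ggg} M.~J. Gotay, J. Grabowski and H.~B. Grundling, An
obstruction to quantizing compact symplectic manifolds,
{\em Proc. Amer. Math. Soc.} {\bf 128} (2000), 237--243.

\bibitem[GGH]{ggh} M.~J. Gotay, H. Grundling and C.~A. Hurst, A
Groenewold--Van Hove theorem for $S^2$, {\em Trans. Amer. Math. Soc.}
{\bf 348} (1996), 1579--1597.

\bibitem[GGT]{ggt} M.~J. Gotay, H.~B. Grundling and G.~M. Tuynman, Obstruction
results in quantization theory, {\em J. Nonlinear Sci.} {\bf 6} (1996),
469--498; arXiv:dg-ga/9605001.

\bibitem[GQS]{gqs} V. Guillemin, D. Quillen and S. Sternberg, The
classification of the irreducible complex algebras of infinite type,
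{\em J. Analyse Math.} {\bf 18} (1967), 107--112.

\bibitem[H\"o]{ho} L. H\"ormander, Hypoelliptic second order differential
equations, {\em Acta Math.} {\bf 119} (1967), 147--171.

\bibitem[KN]{kn} S. Kobayashi and T. Nagano, On filtered Lie algebras and
geometric structures I, {\em J. Math. Mech.} {\bf 13} (1964), 875--907.

\bibitem[Lo]{lo} C. Lobry, Une propri\'et\'e g\'en\'erique des couples de
champs de vecteurs, {\em Czechoslovak Math. J.} {\bf 22} (1972), 230--237.

\bibitem[Ne]{ne} E. Nelson, Analytic vectors, {\em Ann. of Math.} {\bf 70}
(1959), 572--615.

\bibitem[Re]{re} H. Reeh, A remark concerning canonical commutation relations,
{\em J. Math. Phys.} {\bf 29} (1988), 1535--1536.

\bibitem[Tu]{tu} G.~M. Tuynman, Prequantization is irreducible,
{\em Indag. Math. (N.S.)} {\bf 9} (1998), 607--618.

\bibitem[Ve]{ve} J.~M. Velhinho, Comments on a full quantization of the torus,
arXiv:hep-th/9704071.

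\end{thebibliography}

\end{document}
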